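\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\title{Delta invariants of cubic surfaces via two plane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Cheltsov--Zhang inequality $\delta(S)\geqslant\frac{6}{5}$ for a smooth cubic surface $S$. It treats all points of $S$ in the same way and involves no volume computations.
\end{abstract}

\maketitle

We work with complex projective varieties throughout.

\section{Introduction}
\label{section:intro}

Tian proved in \cite{Tian90} that every smooth cubic surface carries a K\"ahler--Einstein metric. After the solution of the Yau--Tian--Donaldson conjecture \cite{CDS,Tian15}, such a statement can be checked algebraically, by estimating the following invariant of Fujita and Odaka \cite{FO}.

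Let $X$ be a Fano manifold, and put $d_k=h^0(\mathcal{O}_X(-kK_X))$. A \emph{$k$-basis type divisor} is a $\mathbb{Q}$-divisor of the form
$$
D=\frac{1}{kd_k}\sum_{i=1}^{d_k}\{s_i=0\},
$$
where $s_1,\ldots,s_{d_k}$ is a basis of $H^0(\mathcal{O}_X(-kK_X))$. Write $\delta_k(X)$ for the supremum of the numbers $\lambda$ such that $(X,\lambda D)$ is log canonical for all these divisors, and set $\delta(X)=\limsup_k\delta_k(X)$. Uniform $K$-stability of $X$ is equivalent to $\delta(X)>1$, see \cite[Theorem~B]{BJ}.

For a smooth cubic surface, Park and Won \cite{PW} obtained the lower bound $\frac{36}{31}$. Cheltsov and Zhang improved it as follows.

\begin{theorem}[{\cite{CZ}}]
\label{theorem:main}
Every smooth cubic surface $S\subset\mathbb{P}^3$ satisfies $\delta(S)\geqslant\frac{6}{5}$.
\end{theorem}

\begin{corollary}[{\cite{Tian90,PW}}]
A smooth cubic surface is uniformly $K$-stable and admits a K\"ahler--Einstein metric.
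\end{corollary}

The proof in \cite{CZ} sorts the points of $S$ by their tangent plane sections. It estimates volumes on a double blow up in ten configurations, and then excludes four remaining cases by local inequalities. Abban and Zhuang later developed an adjunction theory for multigraded linear series and used it to find the local $\delta$-invariant at every point of $S$. This gives the exact answer: $\delta(S)=\frac{3}{2}$ if $S$ has an Eckardt point, and $\delta(S)=\frac{27}{17}$ otherwise (see \cite[Corollary~4.15]{AZ22}, and also \cite[Section~2]{Book}). Their computation again relies on Zariski decompositions that depend on the point.

Shorter arguments are known for weaker bounds. Adjunction to one smooth plane section gives $\delta(S)\geqslant 1$, and a study of the equality case makes this strict \cite[Theorem~1.2]{AZ22}. The Seshadri constant estimate \cite[Theorem~A]{AZ23} also gives only the bound $1$ at points of the $27$ lines. For surfaces with an Eckardt point, another approach to $\delta(S)>1$ appears in \cite[Section~5]{JRT}.

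The purpose of this note is to prove Theorem~\ref{theorem:main} using two smooth plane sections. Let $F$ be a prime divisor over $S$ with log discrepancy $A(F)$, and let $P$ be a point of its center. Let $D$ be a $k$-basis type divisor. Up to errors that vanish as $k\to\infty$, a section $C$ through $P$ gives
$$
\ord_F(D)\leqslant A(F)-\tfrac{2}{3}\ord_F(C),
$$
while a section that misses $P$, combined with Nadel vanishing, gives
$$
\ord_F(D)\leqslant \tfrac{2}{3}A(F)+\tfrac{2}{3}\ord_F(C).
$$
In the sum, the unknown number $\ord_F(C)$ cancels, and what remains is $\ord_F(D)\leqslant\frac{5}{6}A(F)$.

The argument starts from the definition of $\delta_k$. It uses no volumes, no Zariski decompositions and no classification of points, and Nadel vanishing is its only input beyond the basic theory of curves and surfaces. It does not recover the exact values found in \cite{AZ22}. On the other hand, it works at each finite level, and shows that
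\begin{equation}
\label{equation:finite}
\delta_k(S)\geqslant\frac{6k^2+6k+4}{5k^2+6k+3}\qquad\text{for every } k\geqslant 1.
\end{equation}

The ingredients come from earlier work. Adapting a basis to an auxiliary divisor is the idea of Abban and Zhuang \cite[Lemma~3.1]{AZ22}. They use a divisor through $P$ to prove \cite[Theorem~1.2]{AZ22}, and a general divisor to reprove Tian's criterion \cite[Section~4.1]{AZ22}. The factor $\frac{2}{3}$ in the second inequality is the familiar one from \cite{FO,BJ}. Our use of Nadel vanishing follows Zhuang's proof of \cite[Theorem~1.6]{Zhuang}. The contribution of this note is to keep the term $\ord_F(C)$ in both estimates and to add them.

Section~\ref{section:tools} recalls inversion of adjunction and Nadel vanishing. Section~\ref{section:estimates} contains three lemmas about cubic surfaces, and Section~\ref{section:proof} deduces \eqref{equation:finite} and Theorem~\ref{theorem:main}.

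\section{Basic tools}
\label{section:tools}

Let $S$ be a smooth surface. A \emph{prime divisor over $S$} is an irreducible curve $F$ on a smooth surface $\widehat{S}$ equipped with a birational morphism $\eta\colon\widehat{S}\to S$. For a $\mathbb{Q}$-divisor $D$ on $S$, we write $\ord_F(D)$ for the coefficient of $F$ in $\eta^*D$, and we put
$$
A(F)=A_S(F)=1+\ord_F\big(K_{\widehat{S}/S}\big).
$$
By definition, $(S,D)$ is log canonical if $\ord_F(D)\leqslant A(F)$ for every $F$.

Fix such a divisor $F$ and a point $P\in\eta(F)$. The center $\eta(F)$ is allowed to be a curve. The next lemma is the standard inversion of adjunction for surfaces (cf. \cite[Theorem~5.50]{KM}). We include its proof for completeness.

\begin{lemma}
\label{lemma:adjunction}
Let $C\subset S$ be a smooth irreducible curve through $P$, and let $\Delta$ be an effective $\mathbb{Q}$-divisor with $C\not\subset\mathrm{Supp}(\Delta)$. If the local intersection number $(C\cdot\Delta)_P$ is at most $1$, then
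$$
\ord_F(C+\Delta)\leqslant A(F).
$$
\end{lemma}

\begin{proof}
Put $m=\mult_P(\Delta)$, so that $m\leqslant 1$. If $\eta(F)$ is a curve, its coefficient in $C+\Delta$ is at most $1=A(F)$. Otherwise $\eta$ factors through the blow up $\pi\colon\widetilde{S}\to S$ of $P$, and we use induction on the number of blow ups in $\eta$. Let $E$ be the exceptional curve of $\pi$, and mark proper transforms by tildes. Then
$$
A_S(F)-\ord_F(C+\Delta)=A_{\widetilde{S}}(F)-\ord_F\big(\widetilde{C}+\widetilde{\Delta}+mE\big).
$$
Choose a point $Q\in E$ in the image of $F$. If $Q\in\widetilde{C}$, apply the induction hypothesis to $\widetilde{C}$ and $\widetilde{\Delta}+mE$, whose intersection number at $Q$ equals $(C\cdot\Delta)_P$. If $Q\notin\widetilde{C}$, apply it to $E$ and $\widetilde{\Delta}$, whose intersection number at $Q$ is at most $m$. This suffices, because $\ord_F(\widetilde{C})=0$ in this case and $mE\leqslant E$.
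\end{proof}

The multiplier ideal of an effective $\mathbb{Q}$-divisor $B$ on $S$ is
$$
\mathcal{J}(B)=\mu_*\mathcal{O}_Y\big(K_{Y/S}-\lfloor\mu^*B\rfloor\big)\subseteq\mathcal{O}_S,
$$
where $\mu\colon Y\to S$ is any log resolution of $(S,B)$. If all coefficients of $B$ are less than $1$, this ideal is trivial wherever $\mu$ is an isomorphism, so it defines a finite subscheme. Choosing $\mu$ to factor through $\eta$, we also see that every germ $f\in\mathcal{J}(B)_P$ satisfies
\begin{equation}
\label{equation:multiplier}
\ord_F(f)\geqslant\lfloor\ord_F(B)\rfloor+1-A(F)>\ord_F(B)-A(F).
\end{equation}

\begin{theorem}[{Nadel vanishing, \cite[Theorem~9.4.8]{Laz}}]
\label{theorem:Nadel}
If $L$ is a Cartier divisor on $S$ and $L-B$ is nef and big, then
$$
H^1\big(\mathcal{O}_S(K_S+L)\otimes\mathcal{J}(B)\big)=0.
$$
\end{theorem}

\section{Multiplicity estimates}
\label{section:estimates}

From now on, $S$ is a smooth cubic surface and $H\sim-K_S$ is the class of a plane section. As before, $F$ is a prime divisor over $S$ and $P\in\eta(F)$. The first lemma is well known (cf. \cite[Proposition~5]{Pukhlikov}).

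\begin{lemma}
\label{lemma:coefficients}
All coefficients of an effective $\mathbb{Q}$-divisor $D\sim_{\mathbb{Q}}H$ are at most $1$.
\end{lemma}

\begin{proof}
Suppose that an irreducible curve $Z$ of degree $d$ appears in $D$ with coefficient $a>1$. Since $ad\leqslant H\cdot D=3$, the curve $Z$ is a line or a conic. Hence it is cut out by forms of degree $d$, so that $M=dH-Z$ is nef. Adjunction gives $Z^2=d-2$. Thus $M\cdot Z=d^2-d+2=2d$, because $d\in\{1,2\}$. We get
$$
2d=M\cdot D\geqslant aM\cdot Z=2ad,
$$
which is a contradiction.
\end{proof}

\begin{lemma}
\label{lemma:Nadel}
Let $D\sim_{\mathbb{Q}}H$ be an effective $\mathbb{Q}$-divisor, and let $C\subset S$ be a curve through $P$. Then
$$
\ord_F(D)\leqslant A(F)+\ord_F(C).
$$
\end{lemma}

\begin{proof}
Take a rational number $\lambda\in(0,1)$. By Lemma~\ref{lemma:coefficients}, the ideal $\mathcal{J}(\lambda D)$ defines a finite subscheme $\Sigma\subset S$. Theorem~\ref{theorem:Nadel} with $L=H$ gives $H^1(\mathcal{J}(\lambda D))=0$, so the restriction map
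$$
\mathbb{C}=H^0(\mathcal{O}_S)\longrightarrow H^0(\mathcal{O}_\Sigma)
$$
is surjective. Therefore $\Sigma$ is empty or a single reduced point, and $\mathcal{J}(\lambda D)_P$ contains the maximal ideal of $P$. Applying \eqref{equation:multiplier} to a local equation of $C$, we obtain $\ord_F(C)>\lambda\ord_F(D)-A(F)$. Now let $\lambda\to 1$.
\end{proof}

We turn to basis type divisors. For $k\geqslant 1$, we have
$$
d_k=\binom{k+3}{3}-\binom{k}{3}=1+\sum_{j=1}^k3j=\frac{3k^2+3k+2}{2}.
$$
Put
$$
c_k=\frac{k^2+1}{3k^2+3k+2}.
$$
Note that $0<c_k<1$, and that $c_k\to\frac{1}{3}$ as $k\to\infty$.

\begin{lemma}
\label{lemma:basis}
Let $D$ be a $k$-basis type divisor, and let $C$ be any smooth plane section of $S$. Then there is an effective $\mathbb{Q}$-divisor $\Delta\sim_{\mathbb{Q}}(1-c_k)H$ with $C\not\subset\mathrm{Supp}(\Delta)$ such that
$$
\ord_F(D)\leqslant\ord_F(c_kC+\Delta)
$$
and $(C\cdot\Delta)_Q\leqslant 1$ for every point $Q\in C$.
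\end{lemma}

\begin{proof}
Consider the bases $s_1,\ldots,s_{d_k}$ of $H^0(\mathcal{O}_S(kH))$ whose basis type divisor $D^*$ satisfies $\ord_F(D^*)\geqslant\ord_F(D)$. Among them, choose one that maximizes the integer $\sum_i\ord_C(s_i)$. This is possible because $\ord_C(s_i)\leqslant k$. Let $t$ be a linear form defining $C$. For $0\leqslant j\leqslant k$, put
$$
I_j=\big\{i\ \big|\ \ord_C(s_i)=k-j\big\},
$$
and for $i\in I_j$ write $s_i=t^{k-j}u_i$ with $u_i\in H^0(\mathcal{O}_S(jH))$.

The restrictions $u_i|_C$ with $i\in I_j$ are linearly independent. Indeed, otherwise some nontrivial combination $s=\sum_{i\in I_j}a_is_i$ has $\ord_C(s)>k-j$. Among the sections $s_i$ with $a_i\neq 0$, take one with the smallest $\ord_F(s_i)$ and replace it by $s$. The result is again a basis, the number $\ord_F(D^*)$ has not decreased, and $\sum_i\ord_C(s_i)$ has increased. This contradicts our choice.

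Since $C$ is an elliptic curve of degree $3$, it follows that $|I_0|\leqslant 1$ and $|I_j|\leqslant 3j$ for $j\geqslant 1$. These upper bounds add up to $d_k$, so all of them are attained. Hence the coefficient of $C$ in $D^*$ is
$$
\frac{1}{kd_k}\Big(k+\sum_{j=1}^k3j(k-j)\Big)=\frac{k^3+k}{2kd_k}=c_k.
$$
Thus $D^*=c_kC+\Delta$, where $\Delta=\frac{1}{kd_k}\sum_i\{u_i=0\}$.

It remains to bound $(C\cdot\Delta)_Q$. The section $u_i$ with $i\in I_0$ is constant and contributes nothing. Fix $j\geqslant 1$. By linear independence, at most $h^0(\mathcal{O}_C(jH|_C-rQ))$ of the sections $u_i|_C$ with $i\in I_j$ vanish at $Q$ to order at least $r$. By Riemann--Roch, this dimension is $3j-r$ for $r<3j$, at most $1$ for $r=3j$, and zero for $r>3j$. Summing over $r\geqslant 1$ and then over $j$, we get
$$
kd_k\,(C\cdot\Delta)_Q\leqslant\sum_{j=1}^k\Big(\frac{3j(3j-1)}{2}+1\Big)=\frac{3k^2(k+1)}{2}+k=kd_k,
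$$
as required.
\end{proof}

\section{Proof of the main result}
\label{section:proof}

Fix $k\geqslant 1$, a $k$-basis type divisor $D$, a prime divisor $F$ over $S$, and a point $P\in\eta(F)$. By Bertini's theorem, there are smooth plane sections $C$ and $C'$ of $S$ with $P\in C$ and $P\notin C'$. Let $\Delta$ and $\Delta'$ be the divisors that Lemma~\ref{lemma:basis} provides for $C$ and $C'$, respectively.

Since $(C\cdot\Delta)_P\leqslant 1$, Lemma~\ref{lemma:adjunction} gives
\begin{equation}
\label{equation:first}
\ord_F(D)\leqslant\ord_F(c_kC+\Delta)\leqslant A(F)-(1-c_k)\ord_F(C).
\end{equation}
Since $P\notin C'$, we have $\ord_F(C')=0$. So Lemma~\ref{lemma:Nadel}, applied to the divisor $\frac{1}{1-c_k}\Delta'\sim_{\mathbb{Q}}H$ and the curve $C$, gives
\begin{equation}
\label{equation:second}
\ord_F(D)\leqslant\ord_F(\Delta')\leqslant(1-c_k)A(F)+(1-c_k)\ord_F(C).
\end{equation}
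Adding \eqref{equation:first} and \eqref{equation:second}, we obtain
$$
2\ord_F(D)\leqslant(2-c_k)A(F).
$$
This holds for every $F$, so the pair $\big(S,\frac{2}{2-c_k}D\big)$ is log canonical. Therefore
$$
\delta_k(S)\geqslant\frac{2}{2-c_k}=\frac{6k^2+6k+4}{5k^2+6k+3},
$$
which is \eqref{equation:finite}. Letting $k\to\infty$, we conclude that $\delta(S)\geqslant\frac{6}{5}$. This proves Theorem~\ref{theorem:main}. \qed

\end{document}
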